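\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\Coh}{\mathbf C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\calD}{\mathcal D}
\newcommand{\calR}{\mathcal R}
\newcommand{\rs}{\restriction}
\newcommand{\Erel}{\mathrel{E}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title[All homomorphisms into all definable quotients]
{All homomorphisms from $\cB(H)$ into all definable quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

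\begin{document}

\begin{abstract}
It is relatively consistent with ZFC that every homomorphism from the Calkin
algebra into any quotient of a Borel ring by an analytic or coanalytic ideal has
a Borel lifting. The same holds for multiplicative maps into arbitrary Baire
measurable quotient semigroups, when the domain is the multiplier algebra of a
separable stable C*-algebra, its unitary group, or the infinite symmetric group.
Along the way we prove in ZFC that each of these unitary groups is generated by
the permutation unitaries and three more elements.
\end{abstract}

\maketitle

Let $H$ be the separable infinite-dimensional complex Hilbert space and let
$\cK$ be the ideal of compact operators in $\cB(H)$. An automorphism of the
Calkin algebra $\cB(H)/\cK$ is inner exactly when it lifts to a Borel map on
$\cB(H)$ (\cite{Fa:All}). The Continuum Hypothesis, CH, yields automorphisms
with no such lifting (\cite{PW}), while forcing axioms exclude them
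(\cite{Fa:All}). When he extended this rigidity to nonseparable Hilbert spaces,
Farah \cite{Fa:AllAll} observed that the results of this kind had not been
unified and that their scope was unknown. We show that for maps defined on the
Calkin algebra, or on any stable multiplier algebra, rigidity can hold with no
assumption on the target other than measurability.

Call a subset of a standard Borel space \emph{Baire measurable} if its preimage
under every Borel map defined on a Polish space has the property of Baire. These
sets form a $\sigma$-algebra which contains the analytic sets. A \emph{Baire
quotient} is a semigroup of the form $Y/E$, where $Y$ is a standard Borel space
with a Borel binary operation and $E\subseteq Y^2$ is a Baire measurable
congruence. A \emph{lifting} of $\Phi\colon G\to Y/E$ is a map
$\Phi_*\colon G\to Y$ such that $\Phi(g)$ is the class of $\Phi_*(g)$ for all
$g$. It is not required to have any algebraic properties.

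For a separable C*-algebra $A$, the multiplier algebra $\cM(A\otimes\cK)$ is a
standard Borel space and its unitary group $\cU(\cM(A\otimes\cK))$ is a Polish
group, both with respect to the strict topology. When $A$ is the algebra of
scalars these are $\cB(H)$ and $\cU(H)$. We write $S_\infty$ for the Polish
group of all permutations of~$\bbN$.

\begin{thm}\label{T.main}
The following is relatively consistent with ZFC. Suppose $A$ is a separable
C*-algebra and $G$ is one of
\[
S_\infty,\qquad \cU(\cM(A\otimes\cK)),\qquad \cM(A\otimes\cK).
\]
Then every multiplicative map from $G$ into a Baire quotient has a Borel lifting.
\end{thm}

No large cardinals are used. The kernel is arbitrary, so the theorem applies to
every quotient of $G$, and in particular to the Calkin algebra and to the corona
of every separable stable C*-algebra. The target can be the multiplier algebra of
any separable C*-algebra, any von Neumann algebra with separable predual, or the
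algebra of operators on any separable Banach space, modulo any analytic or
coanalytic ideal. The ideal need not be closed and the map need not be linear or
preserve adjoints. The target can also be any Polish group modulo an analytic
normal subgroup, such as the outer automorphism group of a factor with separable
predual or any other group with a Polish cover (see \cite{Lu}). Thus
Theorem~\ref{T.main} contains the consistency of the statement that all
automorphisms of the Calkin algebra are inner. It also extends the automatic
continuity theorems for $S_\infty$ (\cite{KR}) and $\cU(H)$ (\cite{Ts}) to
targets that carry no useful topology. One such target is the group of all Borel
automorphisms of a standard Borel space, and it gives the following.

\begin{thm}\label{T.actions}
Let $G$ be $S_\infty$ or $\cU(H)$. The assertion that every action of $G$ by
Borel automorphisms of a standard Borel space $X$ is Borel as a map
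$G\times X\to X$ is independent of ZFC.
\end{thm}

Operator algebras enter the proofs through the next result, which is a theorem
of ZFC. We identify a permutation $\tau$ of a fixed orthonormal basis of $H$ with
the unitary $1\otimes\tau$ in $\cM(A\otimes\cK)$.

\begin{thm}\label{T.gen}
For every separable C*-algebra $A$, the group $\cU(\cM(A\otimes\cK))$ is
generated, as an abstract group, by the permutation unitaries together with three
further elements.
\end{thm}

The subject began with Shelah's model in which all automorphisms of
$\mathcal P(\bbN)/\Fin$ are trivial (\cite[Chapter IV]{Sh}), and \cite{FGVV} is a
survey. Two lines of work are closest to Theorem~\ref{T.main}. The first uses
forcing axioms and a specific class of targets. It includes the theorems of
Vaccaro on endomorphisms of the Calkin algebra (\cite{Vac}), of Vignati on
isomorphisms of coronas (\cite{Vi}), of Vignati and Yilmaz on *-homomorphisms
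between coronas (\cite{VY}), and of De Bondt, Farah and Vignati on reduced
products (\cite{DFV}). The second allows arbitrary Borel ideals and works in a
forcing extension. Here Farah and Shelah treated quotients of $\mathcal P(\bbN)$
(\cite{FS}) and Ghasemi treated quotients of products of matrix algebras
(\cite{Gh}). These results do not reach the Calkin algebra, and the conclusion
of \cite{FS} is even compatible with the existence of its outer automorphisms.

Here is the idea of the proof. In Shelah's argument one builds a poset from
$\aleph_1$ partial functions with almost disjoint domains. They are chosen so
that the generic function can have no image under a given homomorphism, and the
choice is possible unless the homomorphism is Borel on some infinite set of
coordinates. We run this part of his argument with integer-valued functions and
in a form that does not mention the target. Applied to a map on $S_\infty$, it
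produces a Borel lifting on a single abelian subgroup, a copy of $\bbZ^{\bbN}$.

In earlier proofs most of the work comes after this point. One obtains local
liftings on a large family of subalgebras and patches them together, and this is
where the structure of the target is used. We avoid patching altogether. The
group $S_\infty$ turns out to be finitely generated over our copy of
$\bbZ^\bbN$, and Theorem~\ref{T.gen} says that the unitary group is finitely
generated over $S_\infty$. The proof of Theorem~\ref{T.gen} borrows a device from
quantum computing, the oblivious amplitude amplification of \cite{BCCKS}.

\subsection*{The structure of the paper}
In \S\ref{S.Rich} we introduce a covering principle and prove that it is
consistent. This is the only place where forcing is used. Two soft facts about
Borel liftings are in \S\ref{S.Lift}. The generation results, including
Theorem~\ref{T.gen}, are proved in \S\ref{S.I}, and the proof of
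Theorem~\ref{T.main} is completed in \S\ref{S.II}. Theorem~\ref{T.actions} is
proved in \S\ref{S.Actions}, and \S\ref{S.Concluding} describes what is left
open. We follow \cite{Ke} for descriptive set theory and \cite{La} for Hilbert
modules.

\section{Rich families}\label{S.Rich}

Write $\cN$ for the Baire space $\bbN^\bbN$. A \emph{partial function} will mean
a partial function from $\bbN$ into $\bbZ$, identified with its graph, and
$p=^*q$ means that the symmetric difference of $p$ and $q$ is finite.

Let $\calR$ be a family of pairs $(p,T)$, where $p$ is a partial function and
$T\subseteq\cN$ is Borel. We say that $\calR$ is \emph{rich} if the following
holds. Whenever $I\subseteq\bbN$ is infinite, $C\subseteq\bbZ^I$ is a nonmeager
Borel set, $Z$ is a nonempty Polish space and $F\colon\bbZ^I\times Z\to\cN$ is
Borel, there is $(p,T)\in\calR$ such that
\[
p\in C\quad\text{and}\quad\{z\in Z: F(p,z)\in T\}\text{ is nonmeager.}
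\]
Our covering principle is the following statement.
\begin{enumerate}
\item[(CP)] For every rich family $\calR$ there is $x\in\bbZ^\bbN$ such that
\[
\textstyle\cN=\bigcup\{T: (p,T)\in\calR\text{ for some }p\subseteq x\}.
\]
\end{enumerate}

\begin{theorem}\label{T.CP}
{\rm CP} is relatively consistent with ZFC.
\end{theorem}

\subsection{Oracles}
We use Shelah's oracle chain condition. An \emph{oracle} is a sequence
$\bar M=(M_\delta)$, indexed by the countable limit ordinals, of countable
transitive models of a large fragment of ZFC, such that $\delta\in M_\delta$ and
every $S\subseteq\omega_1$ satisfies $S\cap\delta\in M_\delta$ for stationarily
many $\delta$. An oracle exists if and only if $\diamondsuit$ holds. All we need
to know about the $\bar M$-chain condition, or $\bar M$-cc, is listed below. The
posets in this list have cardinality at most $\aleph_1$, and Borel sets are
reinterpreted in forcing extensions by their codes.
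\begin{enumerate}
\item[(O1)] A poset $\bbP$ with underlying set $\omega_1$ is $\bar M$-cc if, for
club many $\delta$, every predense subset of $\bbP\cap\delta$ that belongs to
$M_\delta$ is predense in $\bbP$. Countable posets are $\bar M$-cc, and
$\bar M$-cc posets are ccc.
\item[(O2)] Assume $\diamondsuit$. If Cohen forcing forces that a given family of
at most $\aleph_1$ Borel sets covers $\cN$, then there is an oracle $\bar M$ such
that every $\bar M$-cc poset forces the same.
\item[(O3)] Given $\aleph_1$ oracles, there is an oracle whose chain condition
implies all of theirs.
\item[(O4)] If $\bbP$ is $\bar M$-cc, then there is a $\bbP$-name $\bar M^*$ for
an oracle such that $\bbP*\dot\bbQ$ is $\bar M$-cc whenever $\dot\bbQ$ is forced
to be $\bar M^*$-cc.
\item[(O5)] A finite support iteration of limit length less than $\omega_2$ is
$\bar M$-cc if all of its proper initial segments are.
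\end{enumerate}
These facts are from \cite[Chapter IV, \S\S1--3]{Sh}, where (O2) is the omitting
types theorem, IV.2.1. See also \cite[\S4]{BM} for the other four.

\subsection{One step}
Let $\Coh=2^{<\bbN}$ be Cohen forcing.

\begin{lemma}\label{L.step}
Assume $\bar M$ is an oracle and $\calR$ is rich. Then there are an $\bar M$-cc
poset $\bbP$ of cardinality $\aleph_1$, a $\bbP$-name $\dot x$ for an element of
$\bbZ^\bbN$, and pairs $(p_\alpha,T_\alpha)\in\calR$, for $\alpha<\omega_1$, such
that $\bbP\times\Coh$ forces
$\cN=\bigcup\{T_\alpha: p_\alpha\subseteq\dot x\}$.
\end{lemma}

\begin{proof}
Fix infinite, pairwise almost disjoint sets $I_\alpha\subseteq\bbN$ for
$\alpha<\omega_1$. We shall choose $p_\alpha\in\bbZ^{I_\alpha}$ by recursion. Let
$\bbP_\alpha$ be the set of all partial functions $q$ such that
$q=^*\bigcup_{\beta\in a}p_\beta$ for some finite $a\subseteq\alpha$, ordered by
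reverse inclusion, and let $\bbP=\bbP_{\omega_1}$. Two conditions are compatible
if and only if their union is a function. As the recursion proceeds we enumerate
the conditions so that $\bbP_\alpha$ is identified with the ordinal
$\omega\cdot(1+\alpha)$. For club many $\delta$ this ordinal is $\delta$.

For $r=(q,s)\in\bbP\times\Coh$ let
\[
[r]=\{(x,c)\in\bbZ^\bbN\times2^\bbN: q\subseteq x,\ s\subseteq c\}.
\]
Conditions $r$ and $r'$ are compatible exactly when $[r]$ meets $[r']$. For
$\alpha<\omega_1$ let $W_\alpha$ be $\bbZ^\bbN\times2^\bbN$ with the topology
whose basic open sets are $[r]$, for $r\in\bbP_\alpha\times\Coh$. It is obtained
from the usual topology by making countably many closed sets open. It is
therefore Polish and it has the usual Borel sets.

The domain of each $q\in\bbP_\alpha$ has finite intersection with $I_\alpha$,
and $\bbP_\alpha$ is closed under finite changes. Hence we have a topological
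product
\[
W_\alpha=\bbZ^{I_\alpha}\times Z_\alpha .
\]
The first factor has its usual topology, and $Z_\alpha$ is
$\bbZ^{\bbN\setminus I_\alpha}\times2^\bbN$ with the Polish topology given by
those $(q,s)\in\bbP_\alpha\times\Coh$ for which $\dom q$ is disjoint from
$I_\alpha$. However $p_\alpha$ is chosen, the sets
\begin{equation}\label{Eq.base}
\{p\}\times V,\qquad p\in\bbZ^{I_\alpha},\quad p=^*p_\alpha,\quad
V\subseteq Z_\alpha\text{ nonempty and open},
\end{equation}
are open in $W_{\alpha+1}$, and every nonempty open subset of $W_{\alpha+1}$
includes one of them.

Since CH holds, we can list all pairs consisting of a Borel map
$F\colon\bbZ^\bbN\times2^\bbN\to\cN$ and an $r=(q,s)$, with $q$ a partial
function and $s\in\Coh$, as $(F_\alpha,r_\alpha)$ for $\alpha<\omega_1$. Arrange
that each pair is listed cofinally often. If at stage $\alpha$ it turns out that
$r_\alpha\notin\bbP_\alpha\times\Coh$, replace $r_\alpha$ with the trivial
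condition.

Along with $p_\alpha$ and $T_\alpha$ we construct increasing countable families
$\calD_\alpha$ and conditions $r'_\alpha\leq r_\alpha$ with the following
properties.
\begin{enumerate}
\item[(a)] Every member of $\calD_\alpha$ is dense and open in $W_\alpha$.
\item[(b)] If $\bbP_\alpha$ is identified with $\alpha$ and $S\in M_\alpha$ is
predense in $\bbP_\alpha$, then $\bigcup_{q\in S}[(q,\emptyset)]$ belongs to
$\calD_\alpha$.
\item[(c)] The first coordinate of $r'_\alpha$ includes $p_\alpha$, and
$[r'_\alpha]\cap\bigcap\calD_{\alpha+1}\subseteq F_\alpha^{-1}(T_\alpha)$.
\end{enumerate}
Start with $\calD_0=\emptyset$. At a limit stage take the union of the earlier
families and add the countably many sets required by (b). Then (a) holds because
each basic open subset of $W_\alpha$ is basic open in $W_\beta$ for all large
enough $\beta<\alpha$.

Suppose $\calD_\alpha$ is given. Write $[r_\alpha]=U\times V$, with
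$U\subseteq\bbZ^{I_\alpha}$ and $V\subseteq Z_\alpha$ basic open. For
$D\in\calD_\alpha$, the Kuratowski--Ulam theorem shows that the section $D_p$ is
dense in $Z_\alpha$ for comeager many $p$. Finite changes of $p$ are given by
countably many homeomorphisms of $\bbZ^{I_\alpha}$. So there is a dense
$G_\delta$ subset $C$ of $U$ such that $D_{p'}$ is dense whenever
$D\in\calD_\alpha$, $p\in C$, $p'\in\bbZ^{I_\alpha}$ and $p'=^*p$.

Apply richness to $C$ and the restriction of $F_\alpha$ to
$\bbZ^{I_\alpha}\times V$. We obtain $(p_\alpha,T_\alpha)\in\calR$ such that
$p_\alpha\in C$ and the Borel set $\{z\in V:F_\alpha(p_\alpha,z)\in T_\alpha\}$
is nonmeager. This set includes $V'\cap\bigcap_nO_n$ for some nonempty basic open
$V'\subseteq V$ and some dense open sets $O_n\subseteq Z_\alpha$. Let $r'_\alpha$
be the condition with $[r'_\alpha]=\{p_\alpha\}\times V'$, and let
\[
\calD_{\alpha+1}=\calD_\alpha\cup\{\bbZ^{I_\alpha}\times O_n:n\in\bbN\}.
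\]
Every member of $\calD_{\alpha+1}$ meets every set in \eqref{Eq.base}, so (a)
holds, and (c) is clear. This completes the recursion.

By (a), each $D\in\calD_\alpha$ meets $[r]$ for every $r\in\bbP\times\Coh$.
Together with (b) and (O1), this shows that $\bbP$ is $\bar M$-cc. Let
$(\dot x,\dot c)$ name the pair of functions obtained by taking unions along the
generic filter on $\bbP\times\Coh$. Each $D\in\calD_\alpha$ is the union of the
sets $[r]$ for a countable predense set of conditions $r$, and so
$(\dot x,\dot c)$ is forced to belong to $D$. The inclusion in (c) is a
$\Pi^1_1$ statement about Borel codes and it is therefore absolute. Hence
$r'_\alpha$ forces $p_\alpha\subseteq\dot x$ and
$F_\alpha(\dot x,\dot c)\in T_\alpha$.

The poset $\bbP\times\Coh$ is ccc, and a condition $r$ belongs to the generic
filter if and only if $(\dot x,\dot c)\in[r]$. Thus every name for an element of
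$\cN$ is forced to equal $F(\dot x,\dot c)$ for some Borel map $F$ in the ground
model. Given such an $F$ and a condition $r$, choose $\alpha$ so that
$r\in\bbP_\alpha\times\Coh$ and $(F_\alpha,r_\alpha)=(F,r)$. Then
$r'_\alpha\leq r$ forces that $F(\dot x,\dot c)$ belongs to the required union.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{T.CP}]
We follow the usual pattern of an oracle iteration (\cite[Chapter IV]{Sh},
\cite[\S4]{BM}). Assume $V=L$. We construct a finite support iteration of length
$\omega_2$ whose iterands are ccc and have cardinality at most $\aleph_1$. Write
$V^\gamma$ for the extension by the first $\gamma$ steps. For $\gamma<\omega_2$
this model satisfies $\diamondsuit$. Fix a diamond sequence on the ordinals
$\gamma<\omega_2$ of cofinality $\omega_1$, and use it to guess names for
families $\calR_\gamma\in V^\gamma$ of pairs $(p,T)$. We identify $T$ with a
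Borel code, so that such families are sets of reals.

At each stage $\beta$ we choose an oracle $\bar M^\beta\in V^{\beta+1}$, and we
require that for all $\beta<\gamma<\omega_2$ the poset leading from $V^{\beta+1}$
to $V^\gamma$ be $\bar M^\beta$-cc. By (O5) these requirements persist at limit
stages. By (O3) and (O4) there is an oracle $\bar M\in V^\gamma$ such that they
persist at $\gamma+1$ if the $\gamma$th iterand is $\bar M$-cc.

If $\calR_\gamma$ is defined and rich in $V^\gamma$, take the $\gamma$th iterand
from Lemma~\ref{L.step} and let $x_\gamma$ be its generic function. In
$V^{\gamma+1}$, Cohen forcing forces that $\cN$ is covered by
\begin{equation}\label{Eq.cover}
\{T:(p,T)\in\calR_\gamma\text{ for some }p\subseteq x_\gamma\}.
\end{equation}
Let $\bar M^\gamma$ be the oracle that (O2) provides for this family. In all
other cases add a Cohen real and let $\bar M^\gamma$ be any oracle. Each real of
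$V^{\omega_2}$ appears at an earlier stage, and therefore each of the families
\eqref{Eq.cover} covers $\cN$ in $V^{\omega_2}$.

Now let $\calR$ be rich in $V^{\omega_2}$. An instance $(I,C,Z,F)$ of the
definition of richness is coded by a real. Whether a given pair $(p,T)$ is a
witness for it is absolute, since meagerness of Borel sets is absolute. Each
$V^\beta$ with $\beta<\omega_2$ has $\aleph_1$ reals, and no reals are added at
limit stages of cofinality $\omega_1$. Using the ccc to close off, we find a club
of $\gamma$ such that, if $\gamma$ has cofinality $\omega_1$, then the
restriction to $\gamma$ of a fixed name for $\calR$ names $\calR\cap V^\gamma$,
and this family is rich in $V^\gamma$. At one such $\gamma$ the diamond sequence
guesses correctly, so that $\calR_\gamma=\calR\cap V^\gamma$. Then $x_\gamma$ is
as required in CP.
\end{proof}

\section{Borel liftings}\label{S.Lift}

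In this section $G$ is a Polish group and $\Phi\colon G\to Y/E$ is a
multiplicative map into a Baire quotient. Both lemmas are standard category
arguments.

\begin{lemma}\label{L.Pettis}
If the restriction of $\Phi$ to some nonmeager Borel set has a Borel lifting,
then $\Phi$ has a Borel lifting.
\end{lemma}

\begin{proof}
Multiplying by constants, we get Borel liftings on all left translates of the
given set. The union of countably many of them is a comeager Borel set $C$, and
so $\Phi$ has a Borel lifting $\Psi$ on $C$. For every $g$ the set of $h$ such
that $gh\in C$ and $h^{-1}\in C$ is comeager. By \cite[Theorem 18.6]{Ke} we can
choose such an $h=h(g)$ as a Borel function of $g$. Then
$g\mapsto\Psi(gh(g))\Psi(h(g)^{-1})$ is a Borel lifting of~$\Phi$.
\end{proof}

\begin{lemma}\label{L.words}
Assume $L$ is a Polish group, $\eta\colon L\to G$ is a continuous homomorphism,
and $G$ is generated by $\eta[L]$ together with a countable set. If
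$\Phi\circ\eta$ has a Borel lifting, then so does $\Phi$.
\end{lemma}

\begin{proof}
The group $G$ is covered by the ranges of countably many continuous maps
$W\colon L^n\to G$ of the form
\[
W(l_1,\dots,l_n)=g_0\eta(l_1)g_1\cdots\eta(l_n)g_n,
\]
and each $\Phi\circ W$ has a Borel lifting. The range of one of these maps is a
nonmeager analytic set. By the Jankov--von Neumann theorem
(\cite[Theorem 18.1]{Ke}) this $W$ has a Baire measurable right inverse on its
range. The inverse is continuous on a nonmeager Borel set, and
Lemma~\ref{L.Pettis} applies.
\end{proof}

\section{Part I of the proof of Theorem~\ref{T.main}: Generation}\label{S.I}

The results of this section are theorems of ZFC. A \emph{moiety} of a countable
set is an infinite subset with infinite complement. We use direct sum notation
both for permutations and for unitaries, with all summands indexed by infinite
sets. The following familiar identity will be used twice:
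\begin{equation}\label{Eq.swindle}
1\oplus f\oplus1\oplus1\oplus\cdots
=(1\oplus f\oplus f^{-1}\oplus f\oplus\cdots)
 (1\oplus1\oplus f\oplus f^{-1}\oplus\cdots).
\end{equation}
Each factor on the right is a conjugate of $1\oplus g^{-1}\oplus g$, where
$g=f\oplus f\oplus\cdots$, by a permutation of the indices that does not depend
on $f$.

\subsection{The symmetric group}
Factoring permutations through the rows and columns of an array is a well-known
device; see for example \cite{Ab}.

\begin{lemma}\label{L.sym}
Let $\Omega$ be a countable set in which $\bbN\times\bbZ$ is a moiety. For
$p\in\bbZ^\bbN$ let $\eta(p)$ be the permutation of $\Omega$ that sends $(n,k)$
to $(n,k+2p(n))$ and fixes all other points. Then $\Sym(\Omega)$ is generated by
$\eta[\bbZ^\bbN]$ and a finite set.
\end{lemma}

\begin{proof}
Call a subset of $\Sym(\Omega)$ \emph{accessible} if it is included in a subgroup
generated by $\eta[\bbZ^\bbN]$ and a finite set. A conjugate of an accessible set
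is accessible, and so is the group generated by finitely many accessible sets.

Choose distinct points $b_n$ outside of $\bbN\times\bbZ$, and let $\iota$
exchange $b_n$ with $(n,0)$ for all $n$. Then $\eta(p)\iota\eta(p)^{-1}$
exchanges $b_n$ with $(n,2p(n))$ for all $n$. By conjugating we obtain the
following. Suppose $R_n$ are disjoint infinite subsets of $\Omega$, $b_n$ are
distinct points outside of their union, and infinitely many points of $\Omega$
are left over. Then the set of all products of transpositions
$\prod_n(b_n\ r_n)$, with $r_n\in R_n$, is accessible.

Now choose distinct points $b_n$, $c_m$ and $r_{n,m}$ of $\Omega$, for
$m,n\in\bbN$. For $f\in S_\infty$ let
\[
\textstyle\alpha_f=\prod_n(b_n\ \ r_{n,f(n)}),\qquad
\beta_f=\prod_m(c_m\ \ r_{f^{-1}(m),m}).
\]
The previous paragraph, applied to the rows and then to the columns of the array
$(r_{n,m})$, shows that these permutations form an accessible set. The product
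$\gamma_f=\beta_f\alpha_f\beta_f$ is $\prod_n(b_n\ c_{f(n)})$. Hence
$\gamma_f\gamma_{\id}$ acts as $f^{-1}$ on the points $b_n$, as $f$ on the points
$c_n$, and trivially elsewhere. By \eqref{Eq.swindle} the group $\Sym(\Delta)$ is
accessible for one moiety $\Delta$, and therefore for every moiety. Finally, if
$\Delta_0$ and $\Delta_1$ are moieties with union $\Omega$ and infinite
intersection, then $\Sym(\Delta_0)$ and $\Sym(\Delta_1)$ generate $\Sym(\Omega)$
(\cite{DNT}).
\end{proof}

\subsection{A universal unitary}
Fix a nonzero separable C*-algebra $A$. For a countably infinite set $\Omega$ let
$\cE_\Omega$ be the Hilbert $A$-module $\ell_2(\Omega,A)$, and let
$\cE=\cE_\bbN$. We identify $\cM=\cM(A\otimes\cK)$ with the algebra of
adjointable operators on $\cE$, so that $A\otimes\cK$ is the ideal of compact
operators on $\cE$. A bijection of index sets identifies $\cE_\Omega$ with $\cE$
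and carries permutation unitaries to permutation unitaries. The reader interested
only in $\cB(H)$ may take $\cE=\ell_2$ and $t=1$ below.

\begin{lemma}\label{L.univ}
There are an isometry $v$ and a unitary $w$ in $\cM$ such that every $x\in\cM$
with $\|x\|\leq3/8$ is equal to $v^*\tau^*w\tau v$ for some permutation
unitary~$\tau$.
\end{lemma}

\begin{proof}
Let $(e_i)$ be an increasing approximate unit of positive contractions in $A$,
let $e_{-1}=0$, and let $d_i=(e_i-e_{i-1})^{1/2}$. Then
$(a_k)_k\mapsto(d_ia_k)_{i,k}$ is an isometry from $\cE$ into
$\cE_{\bbN\times\bbN}$, with adjoint $(b_{ik})\mapsto(\sum_id_ib_{ik})_k$. Regard
it as an element $t$ of $\cM$. Since $d_i\in A$, the operator $Pt$ is compact
whenever $P$ is the projection onto finitely many coordinates.

Fix a countable set $D$ of square matrices over $A$, all of norm at most one,
which includes a dense subset of the unit ball of $M_k(A)$ for every $k$. Call an
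operator \emph{simple} if it is block diagonal with respect to a partition of the
index set into finite ordered sets and all of its blocks belong to $D$.

We first show that for every contraction $x\in\cM$ there are simple $y$ and $y'$
with
\begin{equation}\label{Eq.quarter}
\|x-t^*(y+y')t\|\leq1/4.
\end{equation}
Let $z=txt^*$. For $P$ as above both $Pz$ and $zP$ are compact. We can therefore
recursively partition $\bbN$ into consecutive finite intervals, with coordinate
projections $P_n$, so that $Q_n=1-\sum_{m\leq n+1}P_m$ satisfies
\[
\|Q_nzP_n\|+\|P_nzQ_n\|\leq2^{-n-4}.
\]
Then $z$ is within $1/8$ of the sum of the two operators
\[
\sum_n(P_{2n}+P_{2n+1})z(P_{2n}+P_{2n+1}),\qquad
\sum_n(P_{2n+1}zP_{2n+2}+P_{2n+2}zP_{2n+1}).
\]
Each of them is a block diagonal contraction with entries in $A$, and so it is
within $1/16$ of a simple operator. Since $x=t^*zt$, we have \eqref{Eq.quarter}.

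By applying \eqref{Eq.quarter} repeatedly to the rescaled remainder, we write any
contraction as $\sum_k4^{-k}t^*(y_{2k}+y_{2k+1})t$ with all $y_j$ simple. Let
$\lambda_{2k}=\lambda_{2k+1}=\frac38\cdot4^{-k}$. Then $\sum_j\lambda_j=1$, and
every $x$ of norm at most $3/8$ has the form
\[
\textstyle x=\sum_j\lambda_j\,t^*y_jt
\]
with all $y_j$ simple. Fix a moiety $\Delta$ of $\bbN$ and identify $\cE_\Delta$
with $\bigoplus_j\cE$. Define the isometry $v$, with range in $\cE_\Delta$, by
$v\xi=(\sqrt{\lambda_j}\,t\xi)_j$. It does not depend on $x$, and we have
$x=v^*yv$ for the simple operator $y=\bigoplus_jy_j$ on $\cE_\Delta$.

For a contraction $b$ consider its Halmos dilation, the unitary
\begin{equation}\label{Eq.Halmos}
\hat b=\begin{pmatrix}b&(1-bb^*)^{1/2}\\(1-b^*b)^{1/2}&-b^*\end{pmatrix}.
\end{equation}
Let $w\in\cM$ be a block diagonal unitary whose blocks are the matrices $\hat b$
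for $b\in D$, each repeated infinitely often. Given $y$ as above, map the index
set of each block $b$ of $y$, in order, onto the first half of the index set of a
block $\hat b$ of $w$. Use distinct blocks of $w$ for distinct blocks of $y$.
This is an injection of $\Delta$ onto a moiety, and so it extends to a
permutation $\tau$ of $\bbN$. The compression of $\tau^*w\tau$ to $\cE_\Delta$ is
$y$, and hence $x=v^*\tau^*w\tau v$.
\end{proof}

Fix $v$ and $w$ as in Lemma~\ref{L.univ} and let $r=1-2vv^*$. The next lemma
replaces a compression with a restriction to an invariant submodule. Its proof is
the oblivious amplitude amplification of \cite{BCCKS}.

\begin{lemma}\label{L.amplify}
For every unitary $u\in\cM$ there is $k$ in the group generated by $w$, $r$ and
the permutation unitaries such that $kv=vu$.
\end{lemma}

\begin{proof}
Let $\theta=\pi/10$, so that $\sin\theta<3/8$. By Lemma~\ref{L.univ} some
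$g=\tau^*w\tau$ satisfies $v^*gv=(\sin\theta)u$. Then
$v'=(1-vv^*)gv/\cos\theta$ is an isometry and $v^*v'=0$. For real $\varphi$ let
\[
v_\varphi=(\sin\varphi)vu+(\cos\varphi)v'.
\]
We have $gv=v_\theta$, $rv_\varphi=v_{-\varphi}$ and
$v_\theta^*v_\varphi=\cos(\varphi-\theta)$. Since $grg^*=1-2v_\theta v_\theta^*$,
\[
grg^*v_\varphi=v_\varphi-2\cos(\varphi-\theta)v_\theta=-v_{2\theta-\varphi}.
\]
Therefore $grg^*rv_\varphi=-v_{\varphi+2\theta}$, and $k=(grg^*r)^2g$ satisfies
$kv=v_{5\theta}=vu$.
\end{proof}

\subsection{The proof of Theorem~\ref{T.gen}}
We work on $\cE^3=\cE\oplus\cE\oplus\cE$. Let $\Gamma$ be the group generated by
the permutation unitaries of $\cE^3$ and the three unitaries
\[
w\oplus1\oplus1,\qquad r\oplus1\oplus1,\qquad
s=\begin{pmatrix}1-vv^*&v&0\\v^*&0&0\\0&0&1\end{pmatrix}.
\]
The symmetry $s$ exchanges the range of $v$ in the first summand with the second
summand. Its conjugate $s'$ by the flip of the last two summands also belongs
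to~$\Gamma$.

Fix a unitary $u\in\cM$, take $k$ from Lemma~\ref{L.amplify}, and let
$\tilde k=k\oplus1\oplus1\in\Gamma$. Since $kv=vu$, the unitary $k$ commutes with
$vv^*$, and matrix multiplication gives
\[
\tilde ks\tilde k^*s=(1-vv^*+vuv^*)\oplus u^*\oplus1.
\]
Conjugating by $s'$ we see that $1\oplus u^*\oplus u\in\Gamma$. By
\eqref{Eq.swindle}, $\Gamma$ contains every unitary that is equal to the identity
on the coordinates in some moiety. In particular, for $i\neq j$ it includes the
group $U_{ij}$ of all unitaries that act only on the $i$th and the $j$th summands
of $\cE^3$.

We claim that these three groups generate a norm neighbourhood of $1$. Note that
if isometries $f$ and $f'$ are close in norm, then $f'=gf$ for a unitary $g$
close to $1$. Indeed, some unitary $g_0$ close to $1$ conjugates $ff^*$ to
$f'f'^*$, and we can take $g=f'f^*+g_0(1-ff^*)$.

Let $f\colon\cE\to\cE^3$ be the inclusion of the first summand, and let $u$ be a
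unitary on $\cE^3$ sufficiently close to $1$. Write its first column $uf$ as
$(a,b,c)^{\mathsf T}$. Then $m=(a^*a+c^*c)^{1/2}$ is close to $1$, and
$(a,0,c)^{\mathsf T}m^{-1}$ is an isometry close to $f$. It is therefore equal to
$g_1f$ for some $g_1\in U_{13}$. Now $g_1^*uf=(m,b,0)^{\mathsf T}$ is an isometry
close to $f$, and so it is equal to $g_2f$ for some $g_2\in U_{12}$. Thus
$g_2^*g_1^*uf=f$, which means that $g_2^*g_1^*u\in U_{23}$. This proves the
claim.

Hence $\Gamma$ is a norm-open subgroup. The unitary group of $\cM(A\otimes\cK)$
is contractible in the norm topology for every $\sigma$-unital $A$
(\cite{CuHi}). In particular it is connected, and so it is equal to $\Gamma$.
\qed

\section{Proof of Theorem~\ref{T.main}, part II: One abelian subgroup}\label{S.II}

By Theorem~\ref{T.CP} it suffices to derive the conclusion of
Theorem~\ref{T.main} from CP, which we assume throughout this section.

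\subsection{The symmetric group}
Let $\Omega$ be a countable set in which $\bbN\times\bbZ$ is a moiety. Fix a
multiplicative map $\Phi\colon\Sym(\Omega)\to Y/E$ into a Baire quotient and an
arbitrary lifting $\Phi_*$. For a partial function $p$ and a set $I\subseteq\bbN$
define permutations of $\Omega$ by
\[
\sigma_p(n,k)=(n,k+p(n))\ \text{ for }n\in\dom p,\qquad
\rho_I(n,k)=(n,-k)\ \text{ for }n\in I,
\]
with all other points fixed. For $x\in\bbZ^\bbN$ we have
\begin{equation}\label{Eq.comm}
\sigma_x\rho_I\sigma_x^{-1}\rho_I=\sigma_{2x\rs I}.
\end{equation}
Fix a Borel surjection $(h_0,h_1)\colon\cN\to Y^2$. Define Borel maps
$L_I\colon\cN\to Y$ and Baire measurable sets $S(p)\subseteq\cN$ by
\begin{align*}
L_I(y)&=h_0(y)\,\Phi_*(\rho_I)\,h_1(y)\,\Phi_*(\rho_I),\\
S(p)&=\{y\in\cN:L_{\dom p}(y)\Erel\Phi_*(\sigma_{2p})\},
\end{align*}
where the product is bracketed in any fixed way. Let $\calR$ be the family of all
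pairs $(p,T)$ such that $T$ is Borel and disjoint from $S(p)$.

Given $x\in\bbZ^\bbN$, choose $y$ such that $h_0(y)=\Phi_*(\sigma_x)$ and
$h_1(y)=\Phi_*(\sigma_x^{-1})$. By \eqref{Eq.comm}, $y$ belongs to $S(p)$ for
all $p\subseteq x$. So no $x$ satisfies the conclusion of CP for $\calR$, and
therefore $\calR$ is not rich. Fix $I$, $C$, $Z$ and $F$ for which the definition
of richness fails.

\begin{claim}\label{Cl.comeager}
For every $p\in C$ the set $\{z\in Z:F(p,z)\in S(p)\}$ is comeager.
\end{claim}

\begin{proof}
Write $f=F(p,\cdot)$. The set $f^{-1}(S(p))$ has the property of Baire. If it is
not comeager, then it is disjoint from a nonmeager Borel set $Z'$, and $f[Z']$ is
an analytic set disjoint from $S(p)$. Let $\mathcal J$ be the $\sigma$-ideal on
$\cN$ generated by the Borel sets whose $f$-preimages are meager. Every disjoint
family of Borel sets outside of $\mathcal J$ is countable. By the
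Szpilrajn-Marczewski theorem (\cite[Theorem 29.13]{Ke}), every analytic set is
therefore the union of a Borel set and a set in $\mathcal J$. Take a Borel
$T\subseteq f[Z']$ with $f[Z']\setminus T\in\mathcal J$. Then $(p,T)\in\calR$ and
$f^{-1}(T)$ is nonmeager, contrary to the choice of $I$, $C$, $Z$ and $F$.
\end{proof}

\begin{claim}\label{Cl.abelian}
The map $p\mapsto\Phi(\sigma_{2p})$ on $\bbZ^I$ has a Borel lifting.
\end{claim}

\begin{proof}
Let $K(p,z)=L_I(F(p,z))$. The set
\[
\{(p,z,z')\in C\times Z\times Z:(K(p,z),K(p,z'))\notin E\}
\]
has the property of Baire in $\bbZ^I\times Z^2$. By Claim~\ref{Cl.comeager} its
section at every $p$ is meager, and so it is meager by the Kuratowski--Ulam
theorem. Two more applications of this theorem give $z_0\in Z$ and a Borel
$C'\subseteq C$, with $C\setminus C'$ meager, such that for every $p\in C'$ we
have $K(p,z_0)\Erel K(p,z')$ for comeager many $z'$. By Claim~\ref{Cl.comeager},
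one of these $z'$ satisfies $K(p,z')\Erel\Phi_*(\sigma_{2p})$. Hence
$p\mapsto K(p,z_0)$ is a Borel lifting on the nonmeager set $C'$. Since
$p\mapsto\sigma_{2p}$ is a group homomorphism, Lemma~\ref{L.Pettis} applies.
\end{proof}

The set $I\times\bbZ$ is a moiety of $\Omega$. By Lemma~\ref{L.sym},
$\Sym(\Omega)$ is generated by $\{\sigma_{2p}:p\in\bbZ^I\}$ and a finite set.
Claim~\ref{Cl.abelian} and Lemma~\ref{L.words} now imply that $\Phi$ has a Borel
lifting. This proves the case $G=S_\infty$.

\subsection{Unitary groups and multiplier algebras}
Let $\cM=\cM(A\otimes\cK)$. The embedding of $S_\infty$ into $\cU(\cM)$ is
continuous. So the case $G=\cU(\cM)$ follows from the case $G=S_\infty$,
Theorem~\ref{T.gen} and Lemma~\ref{L.words}.

Finally, let $\Phi$ be a multiplicative map on $\cM$. We know that its
restriction to $\cU(\cM)$ has a Borel lifting. Identify $\cE\oplus\cE$ with $\cE$
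and let $f\in\cM$ be the inclusion of the first summand. The dilation
$b\mapsto\hat b$ of \eqref{Eq.Halmos} is a strictly continuous map from the unit
ball of $\cM$ into $\cU(\cM)$. For $n\geq1$ and $\|b\|\leq1$ we have
\[
\Phi(nb)=\Phi(nf^*)\,\Phi(\hat b)\,\Phi(f).
\]
Thus $\Phi$ has a Borel lifting on the ball of radius $n$ for every $n$, and
hence on $\cM$. This completes the proof of Theorem~\ref{T.main}. \qed

\section{The proof of Theorem~\ref{T.actions}}\label{S.Actions}

\begin{lemma}\label{L.actions}
Assume $G$ is a Polish group and every multiplicative map from $G$ into a Baire
quotient has a Borel lifting. Then every action of $G$ by Borel automorphisms of
a standard Borel space $X$ is Borel.
\end{lemma}

\begin{proof}
After adding fixed points we may assume $X=2^\bbN$. Borel maps $X\to X$
correspond to Borel subsets of $X\times\bbN$. The usual coding of Borel sets
(\cite[\S35]{Ke}) gives a coanalytic set $D\subseteq\cN$ and a listing $f_d$, for
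$d\in D$, of all Borel maps $X\to X$, such that for $d\in D$ the relation
$f_d(\xi)=\zeta$ agrees with a fixed analytic relation and with a fixed
coanalytic relation. Let $f_d=\id$ for $d\notin D$.

Let $Y$ be the semigroup of finite sequences from $\cN$ under concatenation, and
let $E$ identify two sequences when the corresponding compositions are equal. Say
that the \emph{pattern} of a sequence is its length together with the set of
positions at which it lies in $D$. On pairs of sequences with given patterns, $E$
agrees with a coanalytic relation. Hence $E$ belongs to the $\sigma$-algebra
generated by the analytic sets, and the semigroup $Y/E$ of all Borel maps
$X\to X$ is a Baire quotient.

The action is a multiplicative map from $G$ into $Y/E$. Take a Borel lifting. Its
pattern is constant on some nonmeager Borel set $C\subseteq G$. The restriction
of the action to $C\times X$ has analytic graph and is therefore Borel. Since
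each element of $G$ acts by a Borel map, the action is Borel on $C'\times X$,
where $C'$ is a comeager union of countably many left translates of $C$. As in
the proof of Lemma~\ref{L.Pettis}, every $g$ is a product of two elements of $C'$
that are Borel functions of $g$. So the action is Borel.
\end{proof}

Theorem~\ref{T.main} and Lemma~\ref{L.actions} give one half of
Theorem~\ref{T.actions}. The other half uses the classical construction of an
almost invariant set, which goes back to Sierpi\'nski.

\begin{lemma}[CH]\label{L.CH}
Every uncountable Polish group $G$ has an action by Borel automorphisms of a
standard Borel space that is not Borel.
\end{lemma}

\begin{proof}
Write $G$ as a strictly increasing union of countable subgroups $G_\alpha$, for
$\alpha<\omega_1$. There are $2^{\aleph_1}$ sets of the form
$S=\bigcup_{\alpha\in J}(G_{\alpha+1}\setminus G_\alpha)$ with
$J\subseteq\omega_1$, so one of them is not Borel. If $g\in G_\beta$, then $gS$
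and $S$ agree outside of $G_\beta$. Let $G$ act on $G\times\bbZ/2\bbZ$ by
\[
g\cdot(h,i)=(gh,\ i+\chi_S(h)+\chi_S(gh)).
\]
For a fixed $g$ we have $\chi_S(h)=\chi_S(gh)$ for all but countably many $h$,
and so $g$ acts by a Borel automorphism. The map $g\mapsto g\cdot(1,0)$ is not
Borel.
\end{proof}

\section{Concluding remarks}\label{S.Concluding}

By Lemmas~\ref{L.actions} and~\ref{L.CH}, under CH the conclusion of
Theorem~\ref{T.main} fails for every uncountable Polish group. Stability cannot
simply be omitted either. The limit along a nonprincipal ultrafilter is a
non-Borel character of $\ell_\infty=\cM(c_0)$.

The reductions in \S\ref{S.Lift} and \S\ref{S.I} use no additional axioms. They
show in ZFC that a multiplicative map on any of the domains in
Theorem~\ref{T.main} has a Borel lifting as soon as its restriction to one
explicit copy of $\bbZ^\bbN$ has one. In particular, an automorphism of the
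Calkin algebra that has a Borel lifting on this abelian group of permutations is
inner. Also, every homomorphism from $S_\infty$ into a Polish group is continuous
(\cite{KR}). By Theorem~\ref{T.gen} and Lemma~\ref{L.words}, every homomorphism
from $\cU(\cM(A\otimes\cK))$ into a Polish group is Borel, and hence continuous.
For $\cU(H)$ this is a different proof of Tsankov's theorem \cite{Ts}.

Theorem~\ref{T.main} is a consistency result, and I have not derived its
conclusion from the Proper Forcing Axiom. The arguments from forcing axioms in
\cite{Fa:All} and \cite{Vi} use continuity of multiplication and closed
approximations to the ideal, and a general Baire quotient has neither. Our
arguments are also confined to separable $H$.

Farah \cite{Fa:Index} has recently proved in ZFC that every automorphism of the
Calkin algebra preserves the Fredholm index and is inner on each separable
nuclear subalgebra. Higson's question, recorded there, whether automorphisms act
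trivially on the extensions of every separable unital C*-algebra is not settled
by the present paper.

\end{document}
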